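\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\V}{\mathsf{V}}
\newcommand{\oRe}{\operatorname{Re}}
\newcommand{\oIm}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ld}{\mathcal{L}_\delta}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A Lyapunov functional for the Euler-Poisson system]{A Lyapunov functional for the linear stability of solitary waves of the isothermal Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bae and Kwon that small solitary waves of the isothermal Euler-Poisson system are asymptotically linearly stable in exponentially weighted $L^2$ spaces. The proof exhibits a Lyapunov functional with two terms. The first is the weighted acoustic energy. The second is a negative Sobolev norm of the perturbation after a Darboux transformation, which removes the soliton from the limiting Korteweg-de Vries (KdV) operator. No Evans function, resolvent estimate or Gearhart-Pr\"uss theorem is used. The argument covers a larger range of weights, and it gives every decay rate below the optimal one with a constant independent of the amplitude.
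\end{abstract}

\maketitle

\section{Introduction}

Ion-acoustic waves in a one-dimensional plasma with isothermal ions and Boltzmann electrons are governed by the Euler-Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t n+\partial_s((1+n)u)=0,\\
&\partial_t u+u\partial_s u+K\partial_s\log(1+n)=-\partial_s\phi,\\
&-\partial_s^2\phi=1+n-e^{\phi}.
\end{aligned}
\right.
\end{equation}
The unknowns are the ion density $1+n$, the ion velocity $u$ and the potential $\phi$. The temperature ratio $K>0$ is fixed, and $\V:=\sqrt{1+K}$ is the ion sound speed. For each speed $c=\V+\veps$ with $\veps>0$ small, \eqref{EP} has a solitary wave $(n_c,u_c,\phi_c)(s-ct)$, see \cite{CDMS}. Its height is of order $\veps$, its width is of order $\veps^{-1/2}$, and after rescaling it converges to a KdV soliton \cite{BK19}.

Bae and Kwon \cite{BK22} proved that these waves are asymptotically linearly stable, modulo two neutral modes, in a norm that discounts what the wave leaves behind. The purpose of this paper is to prove their theorem by an elementary energy method.

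\subsection{Main Results}
With $x=s-ct$ and $\rho:=1+n_c$, the linearization of \eqref{EP} at the wave is $\partial_tU=\mc LU$, where $U=(n,u)^T$ now denotes the perturbation and
\begin{equation}\label{DefL}
\mc LU:=-\partial_x\begin{pmatrix}(u_c-c)n+\rho u\\ (u_c-c)u+Kn/\rho+\phi\end{pmatrix},
\qquad (e^{\phi_c}-\partial_x^2)\phi=n.
\end{equation}
Let $H^s_\beta$ be the space with norm $\|e^{\beta x}f\|_{H^s(\mathbb R)}$, and let $L^2_\beta:=H^0_\beta$. Throughout the paper we fix $c_0$ and $\kappa$ with
\begin{equation}\label{Param}
0<c_0<\sqrt{2\V},\qquad 0<\kappa<\kappa_0:=c_0\Big(1-\frac{c_0^2}{2\V}\Big).
\end{equation}
We set $\beta=c_0\veps^{1/2}$ and consider $\mc L$ on $(L^2_\beta)^2$ with domain $(H^1_\beta)^2$.

\begin{proposition}\label{MainProp}
For all sufficiently small $\veps>0$, the following hold.
\begin{enumerate}[(i)]
\item $\mc L$ generates a $C_0$-semigroup $e^{\mc Lt}$.
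\item The only point of the spectrum of $\mc L$ with $\oRe\lambda>-\kappa\veps^{3/2}$ is $\lambda=0$. It is an eigenvalue of algebraic multiplicity two.
\end{enumerate}
\end{proposition}

We write $\mc P_0$ for the Riesz projection of this eigenvalue.

\begin{theorem}[Asymptotic linear stability]\label{MainThm}
There are $\veps_0,C>0$, depending only on $K$, $c_0$ and $\kappa$, such that for $0<\veps<\veps_0$ and every $U_0\in(L^2_\beta)^2$ with $\mc P_0U_0=0$,
\[
\|e^{\mc Lt}U_0\|_{(L^2_\beta)^2}\le Ce^{-\kappa\veps^{3/2}t}\|U_0\|_{(L^2_\beta)^2},\qquad t\ge0.
\]
\end{theorem}

This contains the main theorem of \cite{BK22}, where $c_0<\sqrt{2\V/3}$ and both the rate and the constant are allowed to depend on $\veps$ in an unspecified way. The two statements above are proved together. Apart from textbook functional analysis, the only input is the description of the wave profile from \cite{BK19} (Theorem \ref{Profile} below), which is also the starting point of \cite{BK22}.

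Exponential weights were introduced in the stability theory of KdV solitons by Pego and Weinstein \cite{PW94}. Their result has been transferred to Boussinesq equations \cite{PW97}, the pressureless Euler-Poisson system \cite{HS}, the Benney-Luke equation \cite{MPQ} and water waves \cite{PS}, in each case by comparing spectral problems. The proof in \cite{BK22} is of this kind. It shows that the Evans function of a $4\times4$ system converges to that of the KdV equation, treating five regions of the spectral plane. It then bounds the resolvent at infinity by exponential dichotomies and applies Pr\"uss's theorem. More recently, Rousset and Sun \cite{RS} treated three-dimensional perturbations, again with uniform resolvent bounds and the Gearhart-Pr\"uss theorem for the linear part. Bae, Cuccagna and Maeda \cite{BCM} proved a conditional nonlinear result on the line, which relies on the spectral analysis of \cite{BK22}.

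As observed in \cite{BK22}, the weighted energy alone cannot prove the theorem, because the damping it provides is no stronger than the effect of the wave. However, this is a problem only for long waves moving to the right, and these obey the linearized KdV equation. A second-order differential operator $\mc B$ converts that equation into the free Airy equation, for which weighted decay is immediate. We therefore use the functional
\[
\text{(weighted energy)}+M\|\mc Bw\|^2_{H^{-5}_a},\qquad w=\frac{\V n+u}{2\V},
\]
written in the KdV variables, where the weight has a fixed exponent $a$. The negative index makes the error of the KdV approximation small, and the dissipation of the energy controls the frequencies that this weak norm misses.

The ingredients have precedents. The identity satisfied by $\mc B$ is the transposed form of the classical solution of the linearized KdV equation by squared eigenfunctions \cite{Sachs,PW94}. Removing a soliton by a Miura or B\"acklund transformation is the method of \cite{MV,MP}, and \cite{HW} transfers a decay estimate obtained in this way to a nonintegrable lattice. Combining one estimate for the solution with a second one for its regularized Darboux transform is an idea of Kowalczyk, Martel and Mu\~noz \cite{KMM}; see also \cite{Martel}. Lemma \ref{Symbols} is a version of the symbol bounds in \cite{MPQ}, and high-frequency damping of the weighted energy is used in \cite{RS}. Our contribution is to combine these ideas in one functional that makes the spectral analysis unnecessary.

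Section \ref{SecWave} rescales the problem and collects the facts about the wave. Section \ref{SecKdV} introduces $\mc B$. Section \ref{SecEst} proves three inequalities for the Euler-Poisson operator, and Section \ref{SecStab} deduces the main results from them. Section \ref{SecRem} contains two remarks.

\section{Solitary waves in the KdV scaling}\label{SecWave}

We use the following result on the traveling wave equation.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BK19}}]\label{Profile}
For all small $\veps>0$, \eqref{EP} has a smooth traveling wave of speed $c=\V+\veps$ whose components $n_c,u_c,\phi_c$ are even and positive. With $\xi=\veps^{1/2}x$ and $j=0,1$,
\[
\Big|\partial_\xi^j\Big[(n_c,u_c,\phi_c)-\frac{3\veps}{\V}\sech^2\big(\sqrt{\V/2}\,\xi\big)\,(1,\V,1)\Big]\Big|\le C\veps^2e^{-C_*|\xi|},
\]
where $C,C_*>0$ do not depend on $\veps$.
\end{theorem}

From now on we work in the variables $y,\tau$ defined by
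\[
\delta=\sqrt{\V\veps/2},\qquad y=\delta x,\qquad \tau=\frac{\delta^3t}{2\V}.
\]
Both $\partial$ and $'$ mean $\partial_y$. We put
\[
a=c_0\sqrt{2/\V}\in(0,2),\qquad \gamma_0=a(4-a^2),\qquad \gamma=\gamma_0\kappa/\kappa_0\in(0,\gamma_0),
\]
so that $\beta x=ay$ and $\kappa\veps^{3/2}t=\gamma\tau$. The linearized system becomes $\partial_\tau U=\Ld U$ on $X:=(L^2_a)^2$, where
\begin{equation}\label{DefLd}
\Ld U=-\frac{2\V}{\delta^2}\,\partial\begin{pmatrix}(u_c-c)n+\rho u\\ (u_c-c)u+Kn/\rho+\phi\end{pmatrix},
\qquad (e^{\phi_c}-\delta^2\partial^2)\phi=n.
\end{equation}
With $S=\sech^2y$, $T=\tanh y$ and $\nu=6\delta^2/\V^2$, Theorem \ref{Profile} gives
\begin{equation}\label{Approx}
(n_c,u_c,\phi_c)=\nu S\,(1,\V,1)+O(\delta^4)\quad\text{in }W^{1,\infty}(\mathbb R).
\end{equation}

We denote the norm and inner product of $H^s_a$ by $\|\cdot\|_s$ and $(\cdot,\cdot)_s$, and omit the index when $s=0$. The unweighted bilinear pairing is $\langle f_1,f_2\rangle=\int f_1\cdot f_2\,dy$. A function of $k\in\mathbb R$ acts on $f$ by multiplying the Fourier transform of $e^{ay}f$. In particular $\partial$ is the multiplier
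\[
\mu:=ik-a.
\]
We always take $\delta\le1/4$ as small as needed. Constants, including those implied by $\lesssim$ and $\simeq$, depend only on $K,c_0,\kappa$. The symbol $o(1)$ stands for a quantity bounded by a function of $\delta$ that tends to zero as $\delta\to0$.

The multiplier $g:=(1-\delta^2\mu^2)^{-1}$ satisfies
\begin{equation}\label{gbound}
\frac1g=1+\delta^2(k^2-a^2)+2i\delta^2ak,\qquad |g|\le\frac1{1+\delta^2(k^2-a^2)}\le\frac{4/3}{1+\delta^2k^2}.
\end{equation}
The Poisson equation in \eqref{DefLd} reads $\phi=g(n+(1-e^{\phi_c})\phi)$. By \eqref{Approx} and a Neumann series, it has a unique solution $\phi\in H^2_a$ for each $n\in L^2_a$, and $\|\phi\|\lesssim\|n\|$.

Translation invariance and conservation of momentum provide the two functions
\[
Y:=\frac1\nu(n_c',u_c')^T,\qquad Z:=\frac1{2\V\nu}(u_c,n_c)^T.
\]

\begin{lemma}\label{YZ}
We have $Y\in(H^1_a)^2$ and $Z\in(H^1_{-a})^2$. As $\delta\to0$,
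\[
Y\to S'(1,\V)^T\ \text{ in }(L^2_a)^2,\qquad Z\to\frac{S}{2\V}(\V,1)^T\ \text{ in }(L^2_{-a})^2.
\]
Moreover $\Ld Y=0$, $\langle Y,Z\rangle=0$, and $\langle\Ld U,Z\rangle=0$ for all $U\in(H^1_a)^2$.
\end{lemma}

\begin{proof}
The traveling wave equations are
\begin{equation}\label{TW}
\begin{gathered}
\rho(c-u_c)=c,\qquad \phi_c=\tfrac12c^2(1-\rho^{-2})-K\log\rho,\\
\delta^2\phi_c''=e^{\phi_c}-\rho.
\end{gathered}
\end{equation}
By the first two, $n_c$ and $u_c$ are smooth functions of $(\phi_c,c)$ that vanish at $\phi_c=0$, and $n_c=\phi_c/(c^2-K)+O(\phi_c^2)$. Since $c^2-K=1+4\delta^2+\veps^2$, the third equation becomes
\[
\phi_c''=q\phi_c,\qquad q=4+O(\delta^2+S).
\]
Fix $b\in(a,2)$. Then $q\ge b^2$ outside an interval independent of $\delta$, and the maximum principle gives $\phi_c\lesssim\delta^2e^{-b|y|}$. The same bound follows for $\phi_c''$, then for $\phi_c'$ by integration from $\pm\infty$, and then for $n_c,u_c$ and their first two derivatives. Together with \eqref{Approx} and dominated convergence, this proves the assertions before ``Moreover''.

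Differentiating \eqref{TW}, we find
\begin{equation}\label{TWd}
\begin{gathered}
(u_c-c)n_c'+\rho u_c'=0,\qquad (u_c-c)u_c'+Kn_c'/\rho+\phi_c'=0,\\
(e^{\phi_c}-\delta^2\partial^2)\phi_c'=n_c'.
\end{gathered}
\end{equation}
Hence $\phi_c'\in H^2_{\pm a}$ and $\Ld Y=0$. The last equation also gives $\langle\phi,n_c'\rangle=\langle n,\phi_c'\rangle$. After an integration by parts, $\langle\Ld U,Z\rangle$ is therefore a multiple of
\[
\langle n,(u_c-c)u_c'+Kn_c'/\rho+\phi_c'\rangle+\langle u,(u_c-c)n_c'+\rho u_c'\rangle=0.
\]
Finally, $\langle Y,Z\rangle$ is a multiple of $\int(n_cu_c)'\,dy=0$.
\end{proof}

\section{The linearized KdV operator}\label{SecKdV}

We define the Airy operator, the linearized KdV operator and the Darboux transformation by
\[
\mc A_0f=4f'-f''',\qquad \mc Af=\mc A_0f-12(Sf)',\qquad \mc Bf=f''+4Tf'+4f.
\]
Since $\oRe(4\mu-\mu^3)=-\gamma_0-3ak^2$, we have
\begin{equation}\label{Airy}
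\oRe(\mc A_0f,f)_s\le-\gamma_0\|f\|_s^2,\qquad f\in H^{s+3}_a.
\end{equation}

\begin{lemma}\label{Darboux}
There hold $\mc B\mc A=\mc A_0\mc B$ and $\mc BS'=0$. For all $f\in H^{-3}_a$,
\begin{equation}\label{Bcoer}
\|f\|_{-3}\lesssim\|\mc Bf\|_{-5}+|\langle f,S\rangle|+|\langle f,S'\rangle|.
\end{equation}
\end{lemma}

\begin{proof}
From $T'=S=1-T^2$, $S'=-2ST$ and $S''=4S-6S^2$ we get
\begin{equation}\label{Bconj}
\mc B(Sf)=S(f''+2Sf).
\end{equation}
Applying this with $f'-2Tf$ in place of $f$ gives
\[
\mc B(Sf)'=Sf'''+S'f''-2S^2f'.
\]
On the other hand,
\[
(\mc B\mc A_0-\mc A_0\mc B)f=4\big((Tf')'''-Tf''''-4Sf'\big)=12\,(Sf'''+S'f''-2S^2f').
\]
Hence $\mc B\mc A=\mc A_0\mc B$. The equation $f''+2Sf=0$ has the solutions $T$ and $1-yT$. By \eqref{Bconj}, the kernel of $\mc B$ is spanned by the odd function $S'$ and the even function $S(1-yT)$. Since
\[
\langle S(1-yT),S\rangle=\int\Big(S^2+\frac y4(S^2)'\Big)dy=\frac34\int S^2\,dy\ne0,
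\]
the only element of this kernel that is orthogonal to $S$ and $S'$ is zero.

To prove \eqref{Bcoer}, let $\chi_\pm=(1\pm T)/2$. Then
\[
(\partial\pm2)^2(\chi_\pm f)=\chi_\pm\mc Bf+\mc K_\pm f,\qquad \mc K_\pm f:=\pm3Sf'+(2S\pm S'/2)f.
\]
The operators $\mc K_\pm:H^{-3}_a\to H^{-5}_a$ are compact, being of first order with Schwartz coefficients. The operators $(\partial\pm2)^2:H^{-3}_a\to H^{-5}_a$ are invertible because $0<a<2$. Thus
\begin{equation}\label{Parametrix}
f=\sum_\pm(\partial\pm2)^{-2}(\chi_\pm\mc Bf+\mc K_\pm f).
\end{equation}
If \eqref{Bcoer} failed, its right side would tend to zero along a sequence with $\|f_j\|_{-3}=1$. By \eqref{Parametrix}, a subsequence would converge in $H^{-3}_a$. The pairings with $S$ and $S'$ are continuous on this space since $a<2$. The limit would therefore be a nonzero element of the kernel orthogonal to $S$ and $S'$, which is impossible.
\end{proof}

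\section{Estimates uniform in the amplitude}\label{SecEst}

\subsection{The dispersion relation}
By \eqref{gbound}, $\oRe g>0$. We may thus define the multipliers
\[
\omega:=\sqrt{K+g}\quad(\oRe\omega>0),\qquad m:=\Big(\frac{1+k^2}{1+\delta^2k^2}\Big)^{1/2}.
\]
Note that $1\le m\le\delta^{-1}$.

\begin{lemma}\label{Symbols}
For some $\theta>0$ independent of $\delta$, and for all $k\in\mathbb R$,
\begin{gather}
|\omega|\simeq1,\qquad |\mu g|\lesssim m,\qquad |g-1|+|\omega-\V|\lesssim\delta m,\label{Sym1}\\
\oRe\big(\mu(c-\omega)\big)\le-\theta\delta^2m^2,\qquad \oRe\big(\mu(c+\omega)\big)\le-\theta.\label{Sym2}
\end{gather}
\end{lemma}

\begin{proof}
We have $(\oRe\omega)^2\ge K+\oRe g$, $g-1=\delta^2\mu^2g$ and $\omega-\V=(g-1)/(\omega+\V)$. Hence \eqref{Sym1} follows from \eqref{gbound} and $\delta^2m^2\le\delta m$.

Next, $2\oRe\omega\,\oIm\omega=\oIm g=-2\delta^2ak|g|^2$, and $\delta^2k^2|g|^2\le\oRe g\le(\oRe\omega)^2$. This gives $0\le-k\oIm\omega\le a\oRe\omega$. As $\oRe(\mu\omega)=-a\oRe\omega-k\oIm\omega$, we conclude that
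\[
-a|\omega|\le\oRe(\mu\omega)\le0.
\]
The two real parts in \eqref{Sym2} are therefore at most $-a(c-|\omega|)$ and $-ac$, respectively. Finally, by $c^2-K\ge1+4\delta^2$, \eqref{gbound} and $a<2$,
\[
c^2-|\omega|^2\ge1+4\delta^2-|g|\ge\delta^2\,\frac{4+(1+4\delta^2)(k^2-a^2)}{1+\delta^2(k^2-a^2)}\gtrsim\delta^2m^2.\qedhere
\]
\end{proof}

\subsection{The weighted energy}
For $U=(n,u)^T\in X$ we set $h=n/\rho$ and $r_\pm=\omega h\pm u$. The energy and the dissipation are
\begin{align*}
E(U)&:=\|\omega h\|^2+\|u\|^2=\tfrac12\big(\|r_+\|^2+\|r_-\|^2\big),\\
D(U)^2&:=\|mr_+\|^2+\delta^{-2}\|r_-\|^2.
\end{align*}
Let $(\cdot,\cdot)_E$ be the inner product associated with $E$. Since $|\omega|\simeq1$ and $1\le m\le\delta^{-1}$,
\begin{equation}\label{Norms}
E(U)\simeq\|U\|^2,\qquad \|U\|\lesssim\|mh\|+\|mu\|\lesssim D(U)\lesssim\delta^{-1}\|U\|.
\end{equation}
We write the potential as
\begin{equation}\label{psi}
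\phi=g(h+\psi),\qquad \psi:=n_ch+(1-e^{\phi_c})\phi,\qquad \|\psi\|\lesssim\delta^2\|U\|.
\end{equation}
If $\Ld U=(\rho\dot h,\dot u)^T$, then \eqref{DefLd} and $\rho(c-u_c)=c$ give
\begin{equation}\label{hu}
\frac{\delta^2}{2\V}\begin{pmatrix}\dot h\\ \dot u\end{pmatrix}
=\partial\begin{pmatrix}ch-u\\ cu-\omega^2h\end{pmatrix}
-u_c\,\partial\begin{pmatrix}h\\ u\end{pmatrix}
-\begin{pmatrix}n_c'u/\rho\\ u_c'u+\mu g\psi\end{pmatrix}.
\end{equation}
The advantage of the unknown $h$ is that the only first-order term with a variable coefficient is a scalar transport term.

\begin{lemma}\label{Energy}
There are $\theta_1,C>0$ such that for all $U\in(H^1_a)^2$,
\[
\oRe(\Ld U,U)_E\le-\theta_1D(U)^2+C\|U\|^2.
\]
\end{lemma}

\begin{proof}
We pair the three terms on the right of \eqref{hu} with $(|\omega|^2h,u)^T$ and take real parts. The first term is diagonal in the variables $r_\pm$. By \eqref{Sym2}, it contributes
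\[
\tfrac12\oRe\big(\mu(c-\omega)r_+,r_+\big)+\tfrac12\oRe\big(\mu(c+\omega)r_-,r_-\big)\le-\tfrac12\theta\delta^2D(U)^2.
\]
For the second term, write $|\omega|^2h=Kh+\zeta$. Since $\big||\omega|^2-K\big|\le|g|$, \eqref{Sym1} gives $\|\zeta\|_1\lesssim\|mh\|$. Integrating by parts and using \eqref{Approx}, we obtain
\begin{gather*}
|\oRe(u_cv',v)|=\tfrac12\big|((u_c'+2au_c)v,v)\big|\lesssim\delta^2\|v\|^2\qquad(v=h,u),\\
|(u_ch',\zeta)|=\big|(h,(\partial+2a)(u_c\zeta))\big|\lesssim\delta^2\|h\|\,\|mh\|.
\end{gather*}
In the third term, the parts containing $n_c'$ and $u_c'$ contribute $O(\delta^2\|U\|^2)$, while
\[
|(\mu g\psi,u)|\lesssim\|\psi\|\,\|mu\|\lesssim\delta^2\|U\|\,\|mu\|.
\]
Dividing by $\delta^2/(2\V)$ and using \eqref{Norms}, we get
\[
\oRe(\Ld U,U)_E\le-\V\theta D(U)^2+C\|U\|D(U).
\]
Young's inequality completes the proof.
\end{proof}

\subsection{The KdV approximation}
Let $pU:=(\V n+u)/(2\V)$.

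\begin{lemma}\label{KdV}
For $U\in(H^1_a)^2$ and $w=pU$, there hold
\begin{gather}
\|n-w\|+\|u-\V w\|+\|\phi-w\|\lesssim\delta D(U),\label{OneWay}\\
\|p\Ld U-\mc Aw\|_{-3}\lesssim\delta D(U).\label{Consist}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
n-h=n_ch,\qquad u-\V h=(\omega-\V)h-r_-,\qquad \phi-h=(g-1)h+g\psi.
\]
By \eqref{Sym1}, \eqref{Norms} and \eqref{psi}, each of these has norm $O(\delta D(U))$. So does $w-h$, which is a linear combination of the first two. This proves \eqref{OneWay}.

Now apply $p$ to \eqref{DefLd} and substitute $\phi=n+\delta^2\phi''+(1-e^{\phi_c})\phi$. The undifferentiated terms with constant coefficients add up to
\[
(\V^2-\V c)n+(\V-c)u=-2\V\veps w=-4\delta^2w.
\]
We thus have the exact identity
\begin{gather*}
p\Ld U=\partial\big(4w-\phi''-\delta^{-2}Q\big),\\
Q:=(\V u_c-Kn_c/\rho)n+(\V n_c+u_c)u+(1-e^{\phi_c})\phi.
\end{gather*}
By \eqref{Approx}, $\V^2-K=1$ and then \eqref{OneWay}, we have in $L^2_a$
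\[
Q=\nu S(n+2\V u-\phi)+O(\delta^4\|U\|)=12\delta^2Sw+O(\delta^3D(U)).
\]
Since $p\Ld U-\mc Aw=\partial^3(w-\phi)+\partial(12Sw-\delta^{-2}Q)$, \eqref{Consist} follows.
\end{proof}

\subsection{Coercivity}
The next lemma shows that the dissipation and the transformed variable together control the error term in Lemma \ref{Energy}.

\begin{lemma}\label{Coercive}
For each $\eta>0$ there are $C_\eta,\delta_\eta>0$ with the following property. If $\delta<\delta_\eta$ and $U\in(H^1_a)^2$ satisfies $\langle U,Z\rangle=\langle pU,S'\rangle=0$, then
\[
\|U\|\le\eta D(U)+C_\eta\|\mc BpU\|_{-5}.
\]
\end{lemma}

\begin{proof}
Let $w=pU$. By \eqref{OneWay} and \eqref{Norms},
\[
\|U\|\lesssim\|w\|+\delta D(U),\qquad \|mw\|\lesssim\|mu\|+\delta^{-1}\|u-\V w\|\lesssim D(U).
\]
Let $R\ge1$. For $|k|>R$ we have $m^{-1}\le R^{-1}+\delta$. Splitting $w$ at the frequency $R$ therefore gives
\[
\|U\|\lesssim(R^{-1}+\delta)D(U)+R^3\|w\|_{-3}.
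\]
By Lemma \ref{YZ}, $|\langle w,S\rangle|=|\langle w,S\rangle-\langle U,Z\rangle|\le o(1)\|U\|$. Hence \eqref{Bcoer} gives
\[
\|w\|_{-3}\lesssim\|\mc Bw\|_{-5}+o(1)\|U\|.
\]
It remains to choose $R$ large and then $\delta$ small.
\end{proof}

\section{Asymptotic linear stability}\label{SecStab}

\subsection{Semigroup generation}
For fixed $\delta$, the operator $\mu g$ is bounded. By \eqref{hu}, in the unknowns $\sqrt Kh\pm u$ the operator $\Ld$ is thus a bounded perturbation of the diagonal operator with entries
\[
2\V\delta^{-2}(c-u_c\mp\sqrt K)\,\partial.
\]
The coefficients belong to $W^{1,\infty}$ and have a positive lower bound, since $c>\V>\sqrt K$ and $u_c=O(\delta^2)$. By the method of characteristics, each entry, with domain $H^1_a$, generates a $C_0$-group on $L^2_a$. The bounded perturbation theorem \cite[Section III.1]{EN} now gives Proposition \ref{MainProp}(i).

\subsection{The Lyapunov functional}
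By Lemma \ref{YZ}, the closed hyperplane
\[
X_0:=\{U\in X:\langle U,Z\rangle=0\}
\]
contains $Y$ and is invariant under $e^{\Ld\tau}$.

\begin{proposition}\label{Decay}
For all small $\delta$ there is a bounded linear functional $\ell$ on $X_0$ such that
\begin{equation}\label{DecayEq}
\|e^{\Ld\tau}U_0-\ell(U_0)Y\|\lesssim e^{-\gamma\tau}\|U_0\|,\qquad U_0\in X_0,\quad \tau\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By density we may assume $U_0\in X_0\cap(H^1_a)^2$. Then $U(\tau):=e^{\Ld\tau}U_0$ is continuous in $(H^1_a)^2$ and continuously differentiable in $X$.

\textit{Step 1: Removing the translation mode.} By Lemma \ref{YZ}, $\|Y\|\lesssim1$ and $\|pY-S'\|=o(1)$. Hence we may define
\[
\alpha(U):=\frac{\langle pU,S'\rangle}{\langle pY,S'\rangle},\qquad\text{with}\quad|\alpha(U)|\lesssim\|pU\|_{-3}.
\]
The function $W:=U-\alpha(U)Y$ satisfies both orthogonality conditions of Lemma \ref{Coercive}. Since $\Ld Y=0$,
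\begin{equation}\label{Weq}
\partial_\tau W=\Ld W-\dot\alpha Y,\qquad \dot\alpha:=\frac{d}{d\tau}\alpha(U)=\alpha(\Ld W).
\end{equation}
From \eqref{Consist} and \eqref{Norms} we get
\begin{equation}\label{alphadot}
|\dot\alpha|\lesssim\|\mc ApW\|_{-3}+\delta D(W)\lesssim\|W\|.
\end{equation}
We set $z:=\mc BpW$ and abbreviate $E=E(W)$, $D=D(W)$.

\textit{Step 2: The energy.} Lemma \ref{Energy}, \eqref{Weq} and \eqref{alphadot} give
\[
\frac{dE}{d\tau}+2\gamma E\le-2\theta_1D^2+C\|W\|^2.
\]
We apply Lemma \ref{Coercive} with $2C\eta^2=\theta_1$ and obtain, with $C_1$ independent of $\delta$,
\begin{equation}\label{Ineq1}
\frac{dE}{d\tau}+2\gamma E\le-\theta_1D^2+C_1\|z\|_{-5}^2.
\end{equation}

\textit{Step 3: The transformed variable.} By \eqref{Weq} and Lemma \ref{Darboux},
\[
\partial_\tau z=\mc A_0z+\mc B(p\Ld W-\mc ApW)-\dot\alpha\,\mc B(pY-S').
\]
By \eqref{Consist} and \eqref{alphadot}, the last two terms have $H^{-5}_a$ norm at most $o(1)D$. Also $z\in H^{-1}_a$ and $\|z\|_{-5}\lesssim\|W\|\lesssim D$. Hence \eqref{Airy} yields
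\begin{equation}\label{Ineq2}
\frac{d}{d\tau}\|z\|_{-5}^2\le-2\gamma_0\|z\|_{-5}^2+o(1)D^2.
\end{equation}

\textit{Step 4: Conclusion.} Let
\[
\mc F:=E+M\|z\|_{-5}^2,\qquad M:=\frac{C_1}{2(\gamma_0-\gamma)}.
\]
Then $\mc F\simeq\|W\|^2$. By \eqref{Ineq1} and \eqref{Ineq2}, for small $\delta$,
\[
\frac{d\mc F}{d\tau}+2\gamma\mc F\le\big(-\theta_1+M\,o(1)\big)D^2\le0.
\]
Thus $\|W(\tau)\|\lesssim e^{-\gamma\tau}\|U_0\|$. By \eqref{alphadot}, $\alpha(U(\tau))$ has a limit $\ell(U_0)$, which is linear in $U_0$, and
\[
|\alpha(U(\tau))-\ell(U_0)|\lesssim e^{-\gamma\tau}\|U_0\|.
\]
At $\tau=0$ this shows that $\ell$ is bounded. Since $U=W+\alpha(U)Y$, \eqref{DecayEq} follows.
\end{proof}

\subsection{The spectral projection}
It remains to identify the decaying solutions with the kernel of $\mc P_0$.

\begin{proof}[Proof of Proposition \ref{MainProp}(ii) and Theorem \ref{MainThm}]
Let $X_s:=\ker\ell\subset X_0$. By \eqref{DecayEq}, $X_s$ consists of the elements of $X_0$ whose orbits tend to zero. It is therefore a closed invariant subspace. Since $Y$ is stationary, $\ell(Y)=1$ and $X_0=X_s\oplus\mathbb CY$. On $X_s$ we have
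\begin{equation}\label{Final}
\|e^{\Ld\tau}U_0\|\lesssim e^{-\gamma\tau}\|U_0\|.
\end{equation}
The generator $\mc L_s$ of the restricted semigroup is $\Ld$ with domain $X_s\cap(H^1_a)^2$. By \eqref{Final} and the Laplace transform, its spectrum lies in $\{\oRe\lambda\le-\gamma\}$. In particular $\mc L_s$ is invertible.

Choose any $U_*\in(H^1_a)^2\setminus X_0$. Lemma \ref{YZ} gives $\Ld U_*\in X_0$, so that $\Ld U_*-F\in\mathbb CY$ for some $F\in X_s$. The function $\widetilde Y:=U_*-\mc L_s^{-1}F$ then satisfies
\[
\widetilde Y\in(H^1_a)^2\setminus X_0,\qquad \Ld\widetilde Y\in\mathbb CY.
\]
Let $N:=\operatorname{span}\{Y,\widetilde Y\}$. Then $X=X_s\oplus N$, and $\Ld$ is the direct sum of $\mc L_s$ and a nilpotent operator on the two-dimensional space $N$. Consequently, the spectrum of $\Ld$ in $\{\oRe\lambda>-\gamma\}$ is $\{0\}$, and the Riesz projection at $0$ has range $N$ and kernel $X_s$.

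Returning to the variables $x,t$ multiplies the weighted $L^2$ norms by a common factor and turns $\gamma\tau$ into $\kappa\veps^{3/2}t$. This proves Proposition \ref{MainProp}(ii), and \eqref{Final} is the estimate of Theorem \ref{MainThm}.
\end{proof}

\section{Some remarks}\label{SecRem}

\begin{remark}
The uniform resolvent bound of \cite[Proposition 1.2]{BK22} is now a consequence of the theorem. For $\oRe\lambda\ge0$ and $\lambda\neq0$, the resolvent $(\lambda-\mc L)^{-1}$ has norm at most $C/(\kappa\veps^{3/2})$ on $\ker\mc P_0$, and it equals $\lambda^{-1}+\lambda^{-2}\mc L$ on the range of $\mc P_0$. The other results of \cite{BK22}, on the exact essential spectrum, the unweighted space and waves of large amplitude, are not needed for Theorem \ref{MainThm} and are not reproved here.
\end{remark}

\begin{remark}
The number $\kappa_0$ in \eqref{Param} cannot be increased. According to \cite[Proposition 3.10]{BK22}, the essential spectrum of $\mc L$ contains the point
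\[
-\beta\Big(c-\sqrt{K+(1-\beta^2)^{-1}}\Big)=-\big(\kappa_0+O(\veps)\big)\veps^{3/2}.
\]
\end{remark}

\end{document}
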